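\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\lo}{\underline{\upsilon}}
\newcommand{\hi}{\bar{\upsilon}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cay}{Cay}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Relative domination and relative hyperbolicity]{A short proof that relative domination implies relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zhu's theorem that a group with a relatively dominated representation is relatively hyperbolic, by showing that local geodesics in the cusped space never close up. No theorem on dominated splittings or on convergence groups is needed. The argument covers the non-relative case as well, and yields the limit maps.
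\end{abstract}

\maketitle

\section{Introduction}

A convex cocompact subgroup of a rank-one Lie group is word-hyperbolic for a simple reason: it embeds quasi-isometrically in a negatively curved space. For Anosov subgroups \cite{Lab,GW}, which play the same role in higher rank, this reason is not available. Even so, Kapovich--Leeb--Porti \cite{KLP2} showed that a finitely generated group is word-hyperbolic as soon as it has a representation whose singular value ratio $\sigma_1/\sigma_2$ grows exponentially with word length. Bochi--Potrie--Sambarino \cite{BPS} found a second proof, based on the Bochi--Gourmelon theorem on dominated splittings \cite{BG}.

Geometric finiteness also has higher-rank versions, due to Kapovich--Leeb \cite{KL} and to Zhu \cite{Zhu}. In Zhu's version, $\Gamma$ is a finitely generated torsion-free group and $\Pc$ is a finite malnormal collection of subgroups. A representation is {\bf 1-dominated relative to $\Pc$} if $\sigma_1/\sigma_2$ grows exponentially with distance in the Groves--Manning cusped space, and the subgroups in $\Pc$ satisfy further conditions (see \S\ref{sec:reldom}). We reprove the main theorem of \cite{Zhu}:

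\begin{thm}[{\cite[Theorem 6.1]{Zhu}}; Theorem \ref{thm:main} below] \label{thm:intro}
A group $\Gamma$ with a representation $\rho\colon\Gamma\to\GL(d,\real)$ which is 1-dominated relative to $\Pc$ is hyperbolic relative to $\Pc$.
\end{thm}

We allow $\Pc=\varnothing$, and we do not need the assumption made in \cite{Zhu} that $\Gamma$ has a non-peripheral element. Zhu's second theorem follows from the same estimate:

\begin{thm}[{\cite[Theorem 7.2]{Zhu}}; Theorem \ref{thm:limitmaps} below]
Such a representation has continuous equivariant limit maps from the Bowditch boundary to $\proj(\real^d)$ and to $\Gr_{d-1}(\real^d)$. They are compatible, transverse and dynamics-preserving.
\end{thm}

The proof in \cite{Zhu} adapts an Oseledets-type theorem of Quas--Thieullen--Zarrabi \cite{QTZ}, builds a limit set, analyzes the action on its pairs and triples, identifies the parabolic subgroups, and concludes with theorems of Gerasimov \cite{Ger} and Yaman \cite{Yam}. The preprint \cite{Zhu2} revisits one lemma of that proof in order to remove the quadratic gaps hypothesis, and the later theory of \cite{ZZ} assumes relative hyperbolicity from the start.

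Our proof has two steps. The first is that the two ends of a long geodesic through the identity have transverse singular directions. For paths running between two peripheral cosets this is one of Zhu's hypotheses. The main observation is that the general case reduces to this one: if we place three cosets near each end of the geodesic, one of the nine pairs is nearly as far apart as the ends are. When $\Pc=\varnothing$ a telescoping sum takes the place of this reduction. The second step is ping-pong. It shows that a local geodesic cannot close up, so Dehn's algorithm works in the cusped space and the space is hyperbolic.

The ping-pong lemma is a weak form of the avalanche principle \cite{GS,DK}, and our use of it parallels the local-to-global principle of \cite{KLP1}; see also \cite{OR}. The mixed differences in the telescoping sum are of the kind found in Lafforgue's strong bolicity \cite{Laf}. The only results we quote for Theorem \ref{thm:intro} are two basic facts about a single horoball, and the fact that a linear isoperimetric inequality implies hyperbolicity.

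Sections \ref{sec:relhyp}--\ref{sec:reldom} set up the geometry, the notation and the hypotheses. The two steps are carried out in \S\ref{sec:trans} and \S\ref{sec:main}, and \S\ref{sec:limitmaps} constructs the limit maps. Appendix \ref{app} proves the two matrix lemmas we use.

\section{Relatively hyperbolic groups} \label{sec:relhyp}

Throughout, $\Gamma$ is finitely generated and torsion-free, and $\Pc$ is a finite collection of finitely generated proper infinite subgroups. We assume $\Pc$ is malnormal: for $P,P'\in\Pc$, the group $gPg^{-1}\cap P'$ is trivial unless $g\in P=P'$. The sets $gP$ are the {\bf peripheral cosets}. By malnormality, two of them share at most one element, and there are infinitely many if $\Pc\neq\varnothing$. A coset $gP\neq P$ thus meets $\bigcup\Pc$ in a finite set, so we may fix an element $t\in\Gamma\smallsetminus\bigcup\Pc$.

Fix a finite symmetric generating set $S$ such that $S\cap P$ generates $P$ for each $P\in\Pc$. On a peripheral coset $H=gP$, let $d_H$ be the word metric given by $S\cap P$.

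\begin{defn}[\cite{GM}]
The {\bf horoball} over $H$ is the graph on $H\times\ints_{\ge0}$ with vertical edges from $(v,k)$ to $(v,k+1)$, and horizontal edges from $(v,k)$ to $(w,k)$ whenever $0<d_H(v,w)\le2^k$. We call $k$ the {\bf level}. The {\bf cusped space} $X$ is obtained by gluing all the horoballs to $\Cay(\Gamma,S)$ along level $0$. We say $\Gamma$ is {\bf hyperbolic relative to $\Pc$} if $X$ is Gromov-hyperbolic; then $\partial X$ is the {\bf Bowditch boundary}.
\end{defn}

The graph $X$ is locally finite. Write $d_c$ for its metric and $|g|_c=d_c(\id,g)$. The part of a path between two consecutive visits to $\Gamma$ is either an edge or an {\bf excursion} into one horoball. If each of $x,y$ is a group element or a peripheral coset, put
\[ (x|y)=\tfrac12\bigl(d_c(x,\id)+d_c(\id,y)-d_c(x,y)\bigr), \]
where the distance between sets is the minimal distance.

\subsection{A criterion for hyperbolicity}

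An edge path is a {\bf $k$-local geodesic} if its subpaths of length at most $k$ are geodesics. The following is Dehn's algorithm.

\begin{prop} \label{prop:dehn}
If, for some $k$, there is no periodic bi-infinite $k$-local geodesic in $X$, then $X$ is hyperbolic.
\end{prop}
\begin{proof}
Attach a 2-cell along each edge loop of length at most $2k$. Any longer loop, read cyclically, has a non-geodesic subpath of length at most $k$, so it can be shortened by pushing it across one cell. Hence every loop bounds a disk whose area is at most its length. A simply connected 2-complex with cells of bounded perimeter and a linear isoperimetric inequality has hyperbolic 1-skeleton (\cite[Proposition 2.23]{GM}; see \cite[Theorem III.H.2.9]{BH}).
\end{proof}

\subsection{Geodesics in horoballs}

We use two standard facts about a horoball with its own path metric.
\begin{itemize}
\item[(H1)] Any two vertices are joined by a {\bf preferred} geodesic, made of at most two vertical segments and one horizontal segment of length at most $3$ \cite[Lemma 3.10]{GM}. For distinct endpoints $g,g'\in H$, the horizontal segment is therefore at level $\log_2d_H(g,g')+O(1)$.
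\item[(H2)] Horoballs are uniformly hyperbolic \cite[Theorem 3.8]{GM}. Hence, for large $k$, their $k$-local geodesics are uniform quasigeodesics \cite[Theorem III.H.1.13]{BH}.
\end{itemize}

\begin{lem} \label{lem:ends}
Let $c$ be a bi-infinite geodesic in $X$ with $c(0)=\id$. Let $y$ be either an element of $\Gamma$ on $c|_{(0,\infty)}$, or a peripheral coset in whose horoball this half of $c$ eventually stays at positive level. Let $x$ be chosen in the same way for $c|_{(-\infty,0)}$. Then $x\ne y$ and $(x|y)\le1$.
\end{lem}
\begin{proof}
Put $b=y$ if $y\in\Gamma$, and otherwise let $b$ be the last element of $\Gamma$ on $c$. Define $a$ from $x$ likewise.

Suppose $y$ is a coset. The level of $c$ after $b$ is unbounded, since $r$ steps at levels at most $m$ can be replaced by at most $2\log_2(2^mr)+3$ steps. Let $b_m$ be the first point of level $m$ after $b$. Pushing the segment $[b,b_m]$ up to level $m$ collapses at least $m$ edges. So for each $q\in y$ and all large $m$,
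\begin{equation} \label{eq:push}
d_c\bigl((q,m),b_m\bigr)\le d_c(b,b_m)-m+1,
\end{equation}
and hence $d_c(q,b_m)\le d_c(b,b_m)+1$. The same holds on the other side if $x$ is a coset. As $c$ is a geodesic, in all cases $d_c(x,y)\ge d_c(a,b)-2$, which gives $(x|y)\le1$. If $x$ and $y$ were the same coset, using \eqref{eq:push} with the same $q$ on both sides would shorten $c$ by at least $2m-2$.
\end{proof}

\subsection{Metric quasigeodesic paths}

Zhu's transversality hypothesis is phrased in terms of certain sequences $(\gamma_n)_{n\in\ints}$ in $\Gamma$. The only purpose of this subsection is to convert it into a statement about $(H|H')$.

A {\bf run} is a maximal string of two or more consecutive terms in one peripheral coset. We only need sequences whose runs do not overlap. Let $k_n$ be the number of steps from $\gamma_n$ to the nearest end of its run, with $k_n=0$ outside runs; the depth in \cite{Zhu} is $k_n+1$. As there, steps within a coset are counted in peripheral generators.

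\begin{defn}[{\cite[Definitions 2.14 and 2.15]{Zhu}}]
The sequence is a {\bf $(\lo,\hi)$-metric quasigeodesic path} if for all $m,n$,
\begin{enumerate}[(i)]
\item $d_c(\gamma_m,\gamma_n)\ge\lo^{-1}|m-n|-\lo$;
\item $d_c(\gamma_m,\gamma_n)\le\hi\,(|m-n|+\min\{k_m,k_n\}+2)$;
\item $2^{k_n}\le d_H(\gamma_n,\gamma_{n+1})\le4\cdot2^{k_n}$ if $\gamma_n,\gamma_{n+1}$ lie in a peripheral coset $H$.
\end{enumerate}
It {\bf joins} $H$ to $H'$ if $\gamma_n\in H$ for $n\ll0$ and $\gamma_n\in H'$ for $n\gg0$.
\end{defn}

The doubling steps in the next proof follow \cite[\S2.3]{Zhu}; we obtain (i) by counting.

\begin{prop} \label{prop:paths}
Suppose there is $K$ with $\#\{g\in\Gamma:|g|_c\le r\}\le Ke^{Kr}$ for all $r\ge0$. Then for each $C$ there are $\lo,\hi$ such that any peripheral cosets $H\ne H'$ with $(H|H')\le C$ are joined by a $(\lo,\hi)$-metric quasigeodesic path through $\id$.
\end{prop}
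\begin{proof}
Take shortest paths from $H$ to $\id$ and from $\id$ to $H'$, with preferred excursions, and extend them by vertical rays over $H$ and $H'$. Points at level $r$ on these two rays are at least $2r+d_c(H,H')$ apart. So the resulting path $c$ satisfies $d_c(c(i),c(j))\ge|i-j|-2C$. Cut $c$ at its visits to $\Gamma$, and replace each piece by a string in $\Gamma$ as follows.
\begin{itemize}
\item An edge is replaced by its two endpoints. So is an excursion whose endpoints are at distance $N\le4$ in their coset.
\item For an excursion with $N\ge5$, put $N_l=\sum_{i=0}^{l-1}2^{\min\{i,l-i\}}$. Since $N_2=3$ and $N_{l+1}\le2N_l$ for $l\ge2$, some $l$ has $\frac32N_l\le N\le3N_l$. We can then walk between the endpoints along a geodesic of the coset in $l$ steps, so that the step leaving each term $\gamma_n$ has length between $\lfloor\frac32\cdot2^{k_n}\rfloor$ and $3\cdot2^{k_n}$.
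\item A vertical ray is replaced by a walk along a geodesic ray of the coset with the same endpoint, with steps obeying the same bounds.
\end{itemize}
Where one string ends at $g$ and the next begins at $g$, insert $gt$ between them. This keeps the runs apart. The resulting sequence passes through $\id$, joins $H$ to $H'$, and satisfies (iii). All this remains true if each $\gamma_n$ slides forward along its geodesic by less than $2^{k_n-1}$.

Lift $\gamma_n$ to $\hat\gamma_n=(\gamma_n,k_n)$ in the horoball of its run, with $\hat\gamma_n=\gamma_n$ outside runs. By (iii), $\hat\gamma_n$ is within $8$ of $(g,k_n)$, where $g$ is the nearest end of the run. Also $l=2\log_2N+O(1)$. So by (H1) each lifted string follows its piece of $c$ with bounded error in position and in time. Hence there is $\lambda=\lambda(C)\ge1$ such that, whatever the slides,
\[ \lambda^{-1}|m-n|-\lambda\le d_c(\hat\gamma_m,\hat\gamma_n)\le\lambda|m-n|. \]
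Since $d_c(\gamma_n,\hat\gamma_n)=k_n$ and $|k_m-k_n|\le|m-n|$, this gives (ii). It also gives (i) for the pairs with $|m-n|\ge4\lambda\max\{k_m,k_n\}$.

For the other pairs, choose the slides in order of increasing $k_n$; each value occurs finitely often. A term with $k_n=k$ has at least $2^{k-1}$ possible positions. At most $8\lambda k\cdot Ke^{k/2}$ of these are within $k/(2K)$ of an already chosen $\gamma_m$ with $|m-n|<4\lambda k$. Since $e^{1/2}<2$, we can avoid all such positions once $k$ is at least some $k_*=k_*(\lambda,K)$. Every remaining pair then has $|m-n|<4\lambda k_*$ or $d_c(\gamma_m,\gamma_n)\ge|m-n|/(8\lambda K)$, which proves (i).
\end{proof}

\section{Singular value decompositions}

For $A\in\GL(d,\real)$, let $\|A\|=\sigma_1(A)\ge\dots\ge\sigma_d(A)$ be the singular values. Let $U_i(A)$ be spanned by the $i$ longest axes of the image of the unit ball, with ties broken arbitrarily. We measure distance in $\proj(\real^d)$ by the sine of the angle. Put
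\[ \eps(A)=\frac{\sigma_2}{\sigma_1}(A),\qquad \kappa(A,B)=\frac{\|AB\|}{\|A\|\,\|B\|}; \]
the second quantity is the expansion rift of \cite{DK}. Clearly
\begin{equation} \label{eq:trivial}
\kappa(A,B)\ge\max\Bigl\{\frac{\sigma_d}{\sigma_1}(A),\frac{\sigma_d}{\sigma_1}(B)\Bigr\}.
\end{equation}
The singular value decomposition shows that $A/\|A\|$ is within $\eps(A)$ of a rank-one map of norm one, with image $U_1(A)$ and kernel $U_{d-1}(A^{-1})$. Therefore
\begin{equation} \label{eq:angle}
\bigl|\kappa(A,B)-\sin\angle\bigl(U_{d-1}(A^{-1}),U_1(B)\bigr)\bigr|\le\eps(A)+\eps(B).
\end{equation}

\section{Relatively dominated representations} \label{sec:reldom}

Let $\Gamma$ act on $\real^d$ through $\rho\colon\Gamma\to\GL(d,\real)$. We abbreviate $\eps(g)=\eps(\rho(g))$, $\kappa(g,h)=\kappa(\rho(g),\rho(h))$, $\Xi(g)=U_1(\rho(g))$ and $\Xi^*(g)=U_{d-1}(\rho(g))$. For the rest of the paper we assume the following four conditions.
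\begin{itemize}
\item (D$^-$) There are $C_0,\mu>0$ with $\eps(g)\le C_0e^{-\mu|g|_c}$ for all $g\in\Gamma$.
\item (upper domination) There are $C_1,\mu_1>0$ with $\|\rho(p)\|\le C_1e^{\mu_1|p|_c}$ for all $p\in\bigcup\Pc$.
\item (unique limits) As $p\to\infty$ in $P\in\Pc$, the subspaces $\Xi(p)$ and $\Xi^*(p)$ have limits, which we write $\Xi(P)$ and $\Xi^*(P)$.
\item (uniform transversality) For all $\lo,\hi$ there is $\delta_0>0$ such that
\[ \sin\angle\bigl(g\,\Xi(P),h\,\Xi^*(P')\bigr)>\delta_0 \]
whenever a $(\lo,\hi)$-metric quasigeodesic path through $\id$ joins $gP$ to $hP'$.
\end{itemize}
All four are part of the definition of a representation 1-dominated relative to $\Pc$ \cite[Definitions 4.1--4.3]{Zhu}. That definition also includes quadratic gaps, local-to-global and non-distortion conditions, none of which we need for Theorem \ref{thm:intro}.

\subsection{Limits and duality}

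Suppose $g_n\to\infty$, $\Xi(g_n)\to\ell$ and $\Xi^*(g_n^{-1})\to V$. By (D$^-$), the matrices $\rho(g_n)/\|\rho(g_n)\|$ converge up to sign to a rank-one map with image $\ell$ and kernel $V$. So for fixed $a,b\in\Gamma$, and for lines $\ell_n$ whose angle with $V$ is bounded below,
\begin{equation} \label{eq:limits}
\Xi(ag_nb)\to a\ell\qquad\text{and}\qquad g_n\ell_n\to\ell.
\end{equation}

The dual representation $\rho^*(g)=\rho(g^{-1})^T$ also satisfies the first three conditions, and passing to it replaces $(\Xi,\Xi^*)$ by $((\Xi^*)^\perp,\Xi^\perp)$. By \eqref{eq:limits} and its dual, $P$ fixes $\Xi(P)$ and $\Xi^*(P)$. We may thus define $\Xi(gP)=g\,\Xi(P)$ and $\Xi^*(gP)=g\,\Xi^*(P)$. For group elements or peripheral cosets $x,y$, put
\[ s(x,y)=\sin\angle\bigl(\Xi^*(x),\Xi(y)\bigr). \]
Note that $\Xi(x)\subset\Xi^*(x)$, and that passing to $\rho^*$ exchanges the arguments of $s$.

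\subsection{Growth}

\begin{lem} \label{lem:growth}
There are $\bar\mu,K>0$ such that $\|\rho(g)\|\le e^{\bar\mu|g|_c}$ for all $g\in\Gamma$, and $\#\{g\in\Gamma:|g|_c\le r\}\le Ke^{Kr}$ for all $r\ge0$.
\end{lem}
\begin{proof}
For the first bound (which is \cite[Proposition 4.7]{Zhu}), cut a geodesic from $\id$ to $g$ into edges and excursions, and apply upper domination to each excursion.

By (D$^-$), only finitely many $g$ have $\|\rho(g)-I\|\le\frac12$. So $\ker\rho$ is finite, hence trivial, and there is $\beta>0$ with $\|\rho(g)-I\|\ge\beta$ for all $g\ne\id$. The matrices $\rho(g)$ with $|g|_c\le r$ are then $\beta e^{-\bar\mu r}$-separated and lie in a ball of radius $e^{\bar\mu r}$. Comparing volumes in $\real^{d^2}$ gives the second bound.
\end{proof}

\section{Transversality along geodesics} \label{sec:trans}

This section proves the estimate on which both theorems rest.

\begin{prop} \label{prop:trans}
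For each $C$ there are $\delta,L>0$ with the following property. If each of $x\ne y$ is a peripheral coset or a group element of cusped length at least $L$, and $(x|y)\le C$, then $s(x,y)\ge\delta$.
\end{prop}

\subsection{The non-relative case}

In \cite{BPS} this case comes from the Bochi--Gourmelon theorem. Here is a direct argument.

\begin{proof}[Proof of Proposition \ref{prop:trans} when $\Pc=\varnothing$]
Write $x^{-1}=a_m\cdots a_1$ and $y=b_1\cdots b_n$ as geodesic words. Put $g_{ij}=a_i\cdots a_1b_1\cdots b_j$ and $f(i,j)=\log\|\rho(g_{ij})\|$. Then $|g_{ij}|_c\ge i+j-2C$, and
\begin{multline*}
f(i+1,j+1)-f(i+1,j)-f(i,j+1)+f(i,j)\\
=\log\kappa(a_{i+1}g_{ij},b_{j+1})-\log\kappa(g_{ij},b_{j+1}).
\end{multline*}
By \eqref{eq:trivial}, $\kappa$ is bounded below when one of its arguments is a generator. So by Lemma \ref{lem:linalg}(c) the right side is $O(\eps(g_{ij}))=O(e^{-\mu(i+j)})$. Sum over $0\le i<m$ and $0\le j<n$. The left side telescopes to $\log\kappa(x^{-1},y)$, which is therefore bounded in terms of $C$. For large $L$, \eqref{eq:angle} turns this into a lower bound on $s(x,y)$.
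\end{proof}

\subsection{The relative case}

Now let $\Pc\ne\varnothing$.

\begin{lem} \label{lem:cosets}
Proposition \ref{prop:trans} holds when $x$ and $y$ are both cosets. In particular, $\Xi(H')\not\subset\Xi^*(H)$ and $\Xi(H')\ne\Xi(H)$ for peripheral cosets $H\ne H'$.
\end{lem}
\begin{proof}
Combine Lemma \ref{lem:growth}, Proposition \ref{prop:paths} and uniform transversality.
\end{proof}

This is our only use of uniform transversality. The lemma is symmetric in $x$ and $y$, so it holds for $\rho^*$, and so does everything that follows.

\begin{lem} \label{lem:feet}
Let $H,H_n$ be peripheral cosets with $\Xi(H_n)\to\ell\ne\Xi(H)$, and let $h_n$ be a point of $H$ nearest to $H_n$. Then $(h_n)$ is bounded, and $\ell\not\subset\Xi^*(H)$.
\end{lem}
\begin{proof}
Write $H=aP$ and $h_n=ap_n$. For large $n$ we have $h_n^{-1}H_n\ne P$ and $(P|h_n^{-1}H_n)=0$. By Lemma \ref{lem:cosets}, the angle between $\ell_n=\Xi(h_n^{-1}H_n)$ and $\Xi^*(P)$ is bounded below. If $p_n\to\infty$ along a subsequence, then unique limits and \eqref{eq:limits} give $\Xi(H_n)=ap_n\ell_n\to\Xi(H)$, which is excluded. So $(h_n)$ is bounded, and takes some value $h$ infinitely often. Then $h^{-1}\ell\not\subset\Xi^*(P)$, that is, $\ell\not\subset\Xi^*(H)$.
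\end{proof}

\begin{lem} \label{lem:dense}
If $g_n\to\infty$ in $\Gamma$ and $\Xi(g_n)\to\ell$, then $\ell\subset\Xi^*(H)$ for at most one peripheral coset $H$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the closure of the set of lines $\Xi(H)$; it is $\Gamma$-invariant. By Lemma \ref{lem:feet} it suffices to show that $\ell\in\Lambda$.

Fix $P\in\Pc$ and let $p\to\infty$ in $P$. After scaling, $\rho(pt)$ tends to a rank-one map with image $\Xi(P)$ and kernel $\Xi^*(t^{-1}P)$, and its inverse tends to one with image $\Xi(t^{-1}P)$ and kernel $\Xi^*(P)$. By Lemma \ref{lem:cosets} both limits are proximal, meaning that one simple eigenvalue exceeds all others in modulus. This is an open condition, and the attracting line and repelling hyperplane vary continuously. So for some $z=pt$ both $\rho(z)$ and $\rho(z^{-1})$ are proximal, with attracting lines
\[ z^+=\lim_{k\to\infty}z^k\,\Xi(P)\in\Lambda,\qquad z^-=\lim_{k\to\infty}z^{-k}\,\Xi(t^{-1}P)\in\Lambda. \]
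As $\|\rho(z^k)\|\,\|\rho(z^{-k})\|$ grows exponentially, Lemma \ref{lem:growth} gives $\nu>0$ with $|z^k|_c\ge\nu|k|$.

Given $g\in\Gamma$, let $j\in\ints$ minimize $|gz^j|_c$. Replacing $z$ by $z^{-1}$ if necessary, assume $j\le0$. For $k\ge0$ we then have $2|gz^k|_c\ge|z^{k-j}|_c\ge\nu k$. Since $\Xi(gz^k)\to gz^+\in\Lambda$, Lemma \ref{lem:linalg}(b) and \eqref{eq:trivial} bound the distance from $\Xi(g)$ to $\Lambda$ by
\[ \frac{\sigma_1}{\sigma_d}(\rho(z))\sum_{k\ge0}\eps(gz^k). \]
The $k$-th term is at most $C_0e^{-\mu\nu k/2}$ and tends to $0$ as $g\to\infty$. Hence the sum tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans} when $\Pc\ne\varnothing$]
Suppose it fails. Then there are $x_n\ne y_n$ with $(x_n|y_n)\le C$ and $s(x_n,y_n)\to0$, where each of the two sequences consists either of cosets or of group elements tending to infinity. We pass to subsequences so that all sequences of lines and hyperplanes below converge.

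Suppose the $y_n$ are group elements. By the dual of Lemma \ref{lem:dense}, there are distinct cosets $H'_1,H'_2,H'_3$ whose lines are not contained in $\lim\Xi^*(y_n^{-1})$. Put $y_n^j=y_nH_j'$. By \eqref{eq:limits}, $\lim\Xi(y_n^j)=\lim\Xi(y_n)$. If instead the $y_n$ are cosets, put $y_n^j=y_n$ for $j=1,2,3$. Dually, define $x_n^i=x_nH_i$ or $x_n^i=x_n$, so that $\lim\Xi^*(x_n^i)=\lim\Xi^*(x_n)$. Then
\begin{equation} \label{eq:nine}
s(x_n^i,y_n^j)\to0\quad\text{for all nine pairs }(i,j).
\end{equation}

Discard the pair $(i,j)$ if
\begin{itemize}
\item the $x_n$ are group elements and $\Xi(x_n^{-1}y_n^j)\to\Xi(H_i)$, or
\item the $y_n$ are group elements and $\Xi(y_n^{-1}x_n^i)\to\Xi(H'_j)$.
\end{itemize}
The first rule discards at most one $i$ for each $j$, and the second at most one $j$ for each $i$. So some pair $(i,j)$ survives, and for it $x_n^i\ne y_n^j$ when $n$ is large.

Take a shortest path from $x_n^i$ to $y_n^j$. It starts within bounded distance of $x_n$: this is trivial if $x_n$ is a coset, and otherwise it is Lemma \ref{lem:feet} for the cosets $H_i$ and $x_n^{-1}y_n^j$. Likewise it ends within bounded distance of $y_n$. Thus
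\[ d_c(x_n^i,y_n^j)\ge d_c(x_n,y_n)-O(1). \]
Also $d_c(\id,x_n^i)\le d_c(\id,x_n)+O(1)$ and $d_c(\id,y_n^j)\le d_c(\id,y_n)+O(1)$. So $(x_n^i|y_n^j)$ is bounded, and \eqref{eq:nine} contradicts Lemma \ref{lem:cosets}.
\end{proof}

\section{Relative domination implies relative hyperbolicity} \label{sec:main}

\begin{thm} \label{thm:main}
If $\rho$ satisfies the four conditions of \S\ref{sec:reldom}, and in particular if $\rho$ is 1-dominated relative to $\Pc$, then $\Gamma$ is hyperbolic relative to $\Pc$.
\end{thm}
\begin{proof}
Choose $\delta\in(0,1)$ and an integer $L\ge1$ so that Proposition \ref{prop:trans} holds for $C=1$ with lower bound $3\delta$, and so that $\eps(g)\le\delta^2/12$ whenever $|g|_c\ge L$. Call a path a {\bf block} if it starts in $\Gamma$ and stops at its first visit to $\Gamma$ after at least $L$ steps. A block is thus a path of length less than $L$ followed by one edge or one excursion.

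\smallskip
\noindent{\bf Claim.} {\it Let $k$ be large. If a bi-infinite $k$-local geodesic contains a block from $g$ to $\id$ followed by a block from $\id$ to $h$, then $|g|_c,|h|_c\ge L$ and $s(g,h)\ge2\delta$.}
\smallskip

Suppose not, and take counterexamples $(c_n,g_n,h_n)$ with $k\to\infty$, the two blocks meeting at $c_n(0)=\id$. Since $X$ is locally finite, we may assume the $c_n$ converge to a bi-infinite geodesic $c$. After passing to a subsequence, one of the following holds for the second block.
\begin{itemize}
\item Its length is constant. Then $h_n$ is eventually a fixed element $y$ on $c$, and $|y|_c\ge L$.
\item Its length tends to infinity, and $h_n=ap_nb$, where $a,b$ are fixed and the long excursion runs from $a$ to $ap_n$ over a fixed coset $y=aP$. Then $c$ stays at positive level in this horoball after $a$. By (H2), $p_n\to\infty$. So $h_n\to\infty$, and \eqref{eq:limits} and its dual give $\Xi(h_n)\to\Xi(y)$ and $\Xi^*(h_n)\to\Xi^*(y)$.
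\end{itemize}
The same alternatives apply to the first block, read backwards, and give an element or coset $x$. So $|g_n|_c,|h_n|_c\ge L$ for large $n$, and $s(g_n,h_n)\to s(x,y)$. By Lemma \ref{lem:ends} and Proposition \ref{prop:trans}, $s(x,y)\ge3\delta$. This contradiction proves the claim.

Now fix a large $k$, and suppose there is a periodic $k$-local geodesic. By (H2) it cannot lie in a single horoball, so it visits $\Gamma$ periodically. Starting from one visit, cut it into consecutive blocks with endpoints $\gamma_0,\gamma_1,\dots$, and put $A_i=\rho(\gamma_{i-1}^{-1}\gamma_i)$. The claim, applied after translating by $\gamma_i^{-1}$, and \eqref{eq:angle} give
\[ \eps(A_i)\le\delta^2/12,\qquad\kappa(A_i,A_{i+1})\ge2\delta-\delta^2/6\ge\delta. \]
By Lemma \ref{lem:chain}, $\eps(\gamma_0^{-1}\gamma_n)=\eps(A_1\cdots A_n)\to0$. This is impossible, since the $\gamma_n$ take only finitely many values. By Proposition \ref{prop:dehn}, $X$ is hyperbolic.
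\end{proof}

\section{Limit maps} \label{sec:limitmaps}

\begin{thm} \label{thm:limitmaps}
Let $\rho$ be 1-dominated relative to $\Pc$. For $\zeta\in\partial X$ the limits
\[ \xi(\zeta)=\lim_{\Gamma\ni g\to\zeta}\Xi(g),\qquad\xi^*(\zeta)=\lim_{\Gamma\ni g\to\zeta}\Xi^*(g) \]
exist, and define continuous equivariant maps. These maps are
\begin{itemize}
\item compatible: $\xi(\zeta)\subset\xi^*(\zeta)$;
\item transverse: $\xi(\zeta)\oplus\xi^*(\zeta')=\real^d$ for $\zeta\ne\zeta'$;
\item dynamics-preserving: they send the boundary point of $P\in\Pc$ to $\Xi(P)$ and $\Xi^*(P)$, and for non-peripheral $g$ with attracting point $g^+\in\partial X$, the attracting lines of $\rho(g)$ and $\rho^*(g)$ are $\xi(g^+)$ and $\xi^*(g^+)^\perp$.
\end{itemize}
\end{thm}
\begin{proof}
By duality it suffices to construct $\xi$. Let $c$ be a geodesic ray from $\id$ to $\zeta$.

Suppose first that $c$ visits $\Gamma$ infinitely often, so that $\Gamma$ accumulates at $\zeta$. Let $g_n\to\zeta$. For $h\in\Gamma$ on $c$ and large $n$, the product $(h^{-1}|h^{-1}g_n)$ is bounded in terms of the hyperbolicity constant. So if $h$ is far along $c$, Proposition \ref{prop:trans} and \eqref{eq:angle} give a uniform lower bound on $\kappa(h,h^{-1}g_n)$. By Lemma \ref{lem:linalg}(b), $\Xi(g_n)$ is eventually within $O(\eps(h))$ of $\Xi(h)$. Letting $h\to\infty$ shows that the limit exists.

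Otherwise $c$ eventually stays in the horoball over some $H=aP$. By the argument for \eqref{eq:push}, $\zeta$ is the common endpoint of the vertical rays over $H$, and so $H$ accumulates at $\zeta$. Let $g_n\to\zeta$, and write $g_n=ap_nb_n$ with $ap_n$ a point of $H$ nearest to $g_n$. Going from $g_n$ to $ap_n$ and then vertically gives a geodesic ray to $\zeta$. These rays leave every bounded set, so $p_n\to\infty$. Now $(P|b_n)=0$ and $\Xi^*((ap_n)^{-1})\to\Xi^*(P)$. So $\kappa(ap_n,b_n)$ is bounded below, by Proposition \ref{prop:trans} and \eqref{eq:angle} when $b_n$ is long, and by \eqref{eq:trivial} when it is short. Lemma \ref{lem:linalg}(b) gives $\lim\Xi(g_n)=\lim\Xi(ap_n)=\Xi(H)$.

Since the limits exist at every boundary point, a diagonal argument gives continuity. Equivariance follows from \eqref{eq:limits}, and compatibility from $\Xi(g)\subset\Xi^*(g)$. Sequences tending to distinct boundary points have bounded Gromov products, so Proposition \ref{prop:trans} gives transversality.

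Finally, let $g$ be non-peripheral, that is, not conjugate into any $P\in\Pc$. The non-distortion condition of \cite[Definition 4.1]{Zhu} says that $|g^n|_c$ grows linearly. Hence $g^{\pm n}$ tend to distinct fixed points $g^\pm\in\partial X$. After scaling, $\rho(g^n)$ tends to a rank-one map with image $\xi(g^+)$ and kernel $\xi^*(g^-)$. These subspaces are complementary and $g$-invariant, so $\rho(g)$ is proximal with attracting line $\xi(g^+)$. The same argument applies to $\rho^*$.
\end{proof}

\appendix
\section{Linear algebraic lemmas} \label{app}

Parts (a) and (b) of the first lemma are standard; compare \cite[Appendix A]{BPS}.

\begin{lem} \label{lem:linalg}
For $A,B,C\in\GL(d,\real)$,
\begin{enumerate}[(a)]
\item $\eps(AB)\le\eps(A)\eps(B)/\kappa(A,B)^2$;
\item $\sin\angle(U_1(AB),U_1(A))\le\eps(A)/\kappa(A,B)$;
\item $|\kappa(AB,C)-\kappa(B,C)|\le3\eps(B)/\kappa(A,B)$.
\end{enumerate}
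\end{lem}
\begin{proof}
Scale $A,B,C$ to have norm one, so that $\kappa(A,B)=\|AB\|$.

(a) The product $\sigma_1\sigma_2$ is the operator norm on $\bigwedge^2\real^d$, so it is submultiplicative.

(b) Take a unit vector $w$ such that $ABw$ spans $U_1(AB)$. Then $ABw$ has norm $\|AB\|$, and its component orthogonal to $U_1(A)$ has norm at most $\eps(A)$.

(c) Let $B_0$ be a rank-one map of norm one within $\eps(B)$ of $B$. Then $\|AB_0C\|=\|AB_0\|\,\|B_0C\|$. Hence $\|ABC\|$ and $\|AB\|\,\|BC\|$ differ by at most $3\eps(B)$. Divide by $\|AB\|$.
\end{proof}

\begin{lem}[cf.\ \cite{GS,DK}] \label{lem:chain}
Let $\delta>0$. If $\kappa(A_i,A_{i+1})\ge\delta$ and $\eps(A_i)\le\delta^2/12$ for all $i\ge1$, then $\eps(A_1\cdots A_n)\to0$.
\end{lem}
\begin{proof}
Put $G_n=A_1\cdots A_n$. We have $\kappa(G_n,A_{n+1})\ge\delta/2$ for $n=1$, and then for all $n$ by induction, since Lemma \ref{lem:linalg}(c) gives
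\[ \kappa(G_n,A_{n+1})\ge\kappa(A_n,A_{n+1})-\frac{3\eps(A_n)}{\kappa(G_{n-1},A_n)}\ge\delta-\frac\delta2. \]
Lemma \ref{lem:linalg}(a) now gives $\eps(G_{n+1})\le\eps(G_n)/3$.
\end{proof}

\end{document}
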